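\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\df}{\textbf}
\newcommand{\fp}{\mathsf{FP}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tD}{\widetilde{D}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{Galton-Watson Games via Marked Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holroyd and Martin showed that the outcome probabilities of the normal,
mis\`ere and escape games on a Galton-Watson tree are given by the extreme
fixed points of certain functions. We give a short proof that covers the three
games at once. From an arbitrary fixed point we grow a Galton-Watson tree whose
vertices carry marks that tell one of the players how to avoid losing. This
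places the fixed point between the two that come from optimal play. The
argument needs no truncated games, no compactness, and no convergence of
iterates. We also give a short derivation of the inequalities between normal
and mis\`ere play.
\end{abstract}

\maketitle

\section{Introduction}

The outcome of a game is determined by the outcomes one move later. If play can
last for ever, however, this recursion may have many solutions. Which of them
describes optimal play? For games on Galton-Watson trees the answer was found
by Holroyd and Martin \cite{HM}, and our purpose is to give a simpler proof.

Let $\T$ be a Galton-Watson tree with offspring distribution
$\bp=(p_0,p_1,\ldots)$. Two players, who see the whole tree, alternately move a
token from its current vertex to a child, starting at the root. Play stops if
the token reaches a leaf. The player whose turn it then is loses in the
\df{normal game} and wins in the \df{mis\`ere game}. A \df{strategy} selects a
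child of each vertex other than a leaf, and it is \df{winning} if it produces a
win against every strategy of the opponent. The game is a \df{draw} if nobody
has a winning strategy. In the \df{escape game}, a player called \df{Stopper}
aims to bring the token to any leaf, and the other player, \df{Escaper}, is the
winner if Stopper cannot force this.

We keep the notation of \cite{HM}. In the normal game, $N$, $P$ and $D$ are the
probabilities of a first-player win, a second-player win and a draw. Their
mis\`ere counterparts are $\tN$, $\tP$ and $\tD$. Stopper wins with probability
$S^{(1)}$ when moving first and $S^{(2)}$ when moving second, and the
corresponding probabilities for Escaper are $E^{(1)}=1-S^{(2)}$ and
$E^{(2)}=1-S^{(1)}$. Put
\[
G(x)=\sum_{k\geq0}p_kx^k,\qquad F=1-G,\qquad H=1-G+p_0.
\]
Write $f^2$ for $f\circ f$, and $\fp(f)$ for the set of $x\in[0,1]$ with
$f(x)=x$. The following is Theorem~1 of \cite{HM}.

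\begin{thm}[Fixed points]\label{main}
Every offspring distribution $\bp$ satisfies:
\begin{enumerate}[\rm (i)]
\item $N=\min\fp(F^2)$, \ $P=1-\max\fp(F^2)$, \ $D=\max\fp(F^2)-\min\fp(F^2)$;
\item $\tN=\min\fp(H^2)$, \ $\tP=1-\max\fp(H^2)$, \
      $\tD=\max\fp(H^2)-\min\fp(H^2)$;
\item $E^{(1)}=\max\fp(F\circ H)$, \ $E^{(2)}=1-\min\fp(H\circ F)$.
\end{enumerate}
\end{thm}

Here is the idea for the normal game. Looking at the first move shows that $N$
and $1-P$ are fixed points of $F^2$, so the issue is why they are the extreme
ones. Given any fixed point $x$, we grow the tree together with a solution of
the game recursion that declares the root a first-player win with probability
$x$. The declaration may be false, but a player who is declared the winner can
always avoid losing. Hence $N\leq x\leq 1-P$. The details are in
Sections~\ref{sec:rec} and~\ref{sec:fp}.

In Section~\ref{sec:ineq}, which is not needed for Theorem~\ref{main}, we also
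shorten the proof of the most delicate inequalities of \cite{HM}, those in part
(iii) of its Theorem~2.

\begin{thm}[Inequalities]\label{ineq}
Every offspring distribution satisfies $\tP\leq P$, $\tP\leq N$ and
$D\leq\tD$.
\end{thm}

\subsection*{Background and related work}

The proof of Theorem~\ref{main} in \cite{HM} introduces truncated versions of
the three games and a recursion for each. A compactness proposition then shows
that every win can be forced in bounded time; this is proved for normal play
and transferred to the other games by two graph constructions. Finally one
passes to the limit and identifies it by monotone iteration. The same route
through truncated games is taken in later work on the normal game and its
variants \cite{KPRS,Martin,PB}. See also \cite{Podder} for a multi-type version
of the theorem, and \cite{MSS} for general monotone recursions on trees. We
retain the first-move recursion, and replace the truncation, the compactness
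and the iteration by the single construction in Lemma~\ref{grow}. Measurability
of the outcomes is a by-product of compactness in \cite{HM}, so we check it
separately.

The ingredients of our proof have earlier sources. The marked tree of
Lemma~\ref{grow} is a period-two version of the \emph{random state tree} of
Johnson, Podder and Skerman \cite{JPS}, which is in turn a recursive tree
process in the sense of Aldous and Bandyopadhyay \cite{AB}. In \cite{JPS} it is
built by Kolmogorov extension, shown to be a multi-type branching process, and
used to decide which fixed points correspond to sets of trees. We take the
multi-type description as the definition. Holroyd and Martin use such a
two-type process, with the true outcomes as types, to study the length of games
without draws.

The strategy in Lemma~\ref{marks}(ii) is the classical one attached to a kernel
of a directed graph, going back to von Neumann and Morgenstern \cite{vNM}.
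Martin \cite{Martin} relates solutions of the recursion to the true
Sprague-Grundy values, and Holroyd, Marcovici and Martin \cite{HMM} deduce
draws on lattices from the existence of several stationary solutions. Our
contribution is to observe that the marked tree and the kernel strategy
together prove Theorem~\ref{main} directly. No result from these papers is
assumed below.

\section{Recursions and strategies}\label{sec:rec}

Call the first player Alice and the second Bob, so that Alice has the turn at
even depths. Fix $a,b\in\{0,1\}$. In the \df{$(a,b)$-game}, Alice wins on being
unable to move if $a=1$, and loses if $a=0$. The same applies to Bob with $b$
in place of $a$. Infinite play is a win for neither. The normal and mis\`ere
games are the cases $(0,0)$ and $(1,1)$. Stopper's task is that of Alice in the
$(1,0)$-game when moving first, and that of Bob in the $(0,1)$-game when moving
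second.

Give each vertex of a rooted tree a \df{mark}, $0$ or $1$. The marking is
\df{consistent} if every vertex $v$ obeys the following rule.
\begin{equation}\label{rule}
\parbox{0.8\textwidth}{The mark of $v$ is $1$ if and only if some child of $v$
has mark $0$, or $v$ is a leaf at which the player to move wins.}
\end{equation}

\begin{lemma}[Consistent markings]\label{marks}
Consider the $(a,b)$-game on a rooted tree.
\begin{enumerate}[\rm (i)]
\item Fix a player, and call a vertex good if that player can force a win from
it, and bad otherwise. Give mark $1$ to the good vertices where that player has
the turn and to the bad vertices where the opponent has the turn. Give mark $0$
to the rest. This marking is consistent.
\item Take any consistent marking. If Alice has a winning strategy then the
root has mark $1$, and if Bob has one then the root has mark $0$.
\end{enumerate}
\end{lemma}

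\begin{proof}
(i) Rule \eqref{rule} is clear at a leaf. At any other vertex it says one of
two things. On the fixed player's turn, the vertex is good if and only if some
child is good. On the opponent's turn, it is bad if and only if some child is
bad. Both hold, since strategies on disjoint subtrees can be combined.

(ii) A player with the turn at a vertex marked $1$ either wins there or can
move to a vertex marked $0$. At a vertex marked $0$, the opponent either loses
or must move to a vertex marked $1$. So, by always moving to a $0$, Alice avoids
losing if the root has mark $1$, and Bob avoids losing if it has mark $0$.
\end{proof}

\section{Marked trees and fixed points}\label{sec:fp}

Write $f_0=F$ and $f_1=H$. For $z\in[0,1]$, a \df{$z$-family} consists of a
$\bp$-distributed number of children, each marked $1$ with probability $z$ and
$0$ otherwise, independently. It contains a $0$ with probability $1-G(z)$, and
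it is empty with probability $p_0$. Therefore \eqref{rule} assigns mark $1$ to
the parent of a $z$-family with probability
\begin{equation}\label{step}
f_a(z)\ \text{ at even depth},\qquad f_b(z)\ \text{ at odd depth}.
\end{equation}

\begin{lemma}[Growing a marked tree]\label{grow}
For each $x\in\fp(f_a\circ f_b)$ there is a random consistently marked tree
whose root has mark $1$ with probability $x$, and which has the law of $\T$
when the marks are erased.
\end{lemma}

\begin{proof}
Let $x_n=x$ for even $n$ and $x_n=f_b(x)$ for odd $n$. By \eqref{step}, an
$x_{n+1}$-family assigns mark $1$ to a parent at depth $n$ with probability
$x_n$. Give the root mark $1$ with probability $x_0$. Having reached depth $n$,
give each vertex there, independently, an $x_{n+1}$-family \emph{conditioned to
assign it the mark that it already has}. The resulting marking is consistent.

We claim that, given the unmarked tree down to depth $n$, the marks at depth
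$n$ are independent and equal $1$ with probability $x_n$. This is true for
$n=0$. If it is true for $n$, then each of these marks has the same law as the
mark assigned by an unconditioned family. So we never condition on a null
event, and averaging over the marks undoes the conditioning: given the unmarked
tree down to depth $n$, the vertices at depth $n$ receive independent
unconditioned $x_{n+1}$-families. Thus the family sizes are independent with
law $\bp$, which is the Galton-Watson property. Given the sizes, the new marks
are independent and equal $1$ with probability $x_{n+1}$, which is the claim
for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha$ and $\beta$ be the probabilities that Alice and Bob respectively
have a winning strategy in the $(a,b)$-game on $\T$. Mark $\T$ as in
Lemma~\ref{marks}(i), with Alice as the fixed player. Each mark depends only on
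the subtree of its vertex and the parity of its depth. So siblings have
independent marks, and a vertex at even depth has mark $1$ with probability
$\alpha$. Applying \eqref{step} twice gives $\alpha=f_a(f_b(\alpha))$. With Bob
as the fixed player we find likewise that $1-\beta$ is a fixed point of
$f_a\circ f_b$.

Now let $x$ be any fixed point. Lemma~\ref{marks}(ii), applied to the tree of
Lemma~\ref{grow}, gives $\alpha\leq x$ and $\beta\leq 1-x$. Hence
\[
\alpha=\min\fp(f_a\circ f_b),\qquad 1-\beta=\max\fp(f_a\circ f_b).
\]
The cases $(a,b)=(0,0)$ and $(1,1)$ give (i) and (ii), since the draw
probability is $1-\alpha-\beta$. For (iii), note that $E^{(1)}=1-\beta$ when
$(a,b)=(0,1)$, and $E^{(2)}=1-\alpha$ when $(a,b)=(1,0)$.
\end{proof}

The statement of Theorem~\ref{main} presupposes that the outcomes are events.
A standard exhaustion argument confirms this, for the completed law of $\T$.
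Let $W$ be the set of trees on which a given player wins the $(a,b)$-game, and
take a Borel set $A\subseteq W$ of greatest probability. Let $A'$ be the Borel
set of trees on which that player can force either a win before depth $2$ or
arrival at a vertex of depth $2$ whose subtree lies in $A$. Then
$A'\subseteq W$, so $A'\setminus A$ is null, and almost surely no vertex of
$\T$ has its subtree in $A'\setminus A$. On this event, if $\T\notin A$, the
opponent can keep the subtree at the token outside $A$ at every even depth
without losing. So $W\setminus A$ is null.

We have not used continuity of $G$, or finiteness of the degrees. Thus
Theorem~\ref{main} remains true if a vertex has countably infinitely many
children with probability $p_\infty>0$, provided we add $p_\infty$ to the value
of $G$ at $1$. The compactness proposition of \cite{HM} is false for trees with
infinite degrees, as an example there shows.

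\section{Inequalities}\label{sec:ineq}

We return to finite degrees and prove Theorem~\ref{ineq}. If $p_0=0$ then
neither game can end and there is nothing to prove, so assume $p_0>0$. The idea
is that the extreme fixed points for both games can be compared along a single
curve.

The function $K(x)=G(x)-x$ is affine or strictly convex, and $K(0)>0=K(1)$.
So for some $m\in(0,1]$ it is strictly decreasing on $[0,m]$ and strictly
increasing on $[m,1]$. Let $\sigma(y)$ be the least $x\in[0,1]$ with
$K(x)=K(y)$. Then $\sigma$ is continuous, equals the identity on $[0,m]$, and
decreases on $[m,1]$. In particular $y-\sigma(y)$ is non-decreasing. Define
\[
\Psi(y)=y+G(\sigma(y))=\sigma(y)+G(y).
\]

\begin{lemma}[Sliding]\label{slide}
If $w\in[0,1]$ and $\Psi(w)\leq1+p_0$, then $1-\tP\geq w$ and
$\tD\geq w-\sigma(w)$.
\end{lemma}

\begin{proof}
Since $\Psi(1)\geq 1+p_0$, there is $y\in[w,1]$ with $\Psi(y)=1+p_0$. This says
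that $H$ exchanges $y$ and $\sigma(y)$, so both lie in $\fp(H^2)$.
Theorem~\ref{main} gives $1-\tP\geq y\geq w$ and
$\tD\geq y-\sigma(y)\geq w-\sigma(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
The decreasing function $F$ permutes $\fp(F^2)$, so it exchanges the extreme
elements $u=N$ and $v=1-P$. Thus $v+G(u)=1=u+G(v)$. It follows that
$K(u)=K(v)$, so $\sigma(v)\leq u$ and $\Psi(v)\leq v+G(u)=1$.
Lemma~\ref{slide} now gives $\tP\leq1-v=P$ and $\tD\geq v-u=D$.

It remains to show that $1-u\leq1-\tP$. If $u<v$ then $v>m$, so
$K(v)\leq K(1)=0$ and $1-u=G(v)\leq v\leq1-\tP$. If $u=v$ then $1-u=G(u)$, and
convexity gives
\[
\Psi(1-u)\leq G(u)+G(1-u)\leq G(0)+G(1)=1+p_0,
\]
so Lemma~\ref{slide} applies with $w=1-u$.
\end{proof}

\end{document}
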